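\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper, total={15cm, 23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^n}
\newcommand{\BMO}{\operatorname{BMO}}

\begin{document}

\title[Fujii-Wilson conditions and BMO: a short proof]
{A short proof of the $\BMO$ characterization of generalized Fujii-Wilson conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ombrosi, P\'erez, Rela and Rivera-R\'{\i}os showed that the generalized Fujii-Wilson constant of a weight is comparable to the norm of the embedding of $\BMO$ into an associated weighted space. This note contains a short, self-contained proof of their theorem. One inequality is obtained by integrating an estimate for a single level set, and the other by linearizing the maximal operator. Neither step uses sparse domination, the John-Nirenberg inequality, the Coifman-Rochberg theorem or any upper bound for the maximal operator on a function space.
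\end{abstract}

\maketitle

\section{Introduction and main results}

Let $v\ge 0$ be a locally integrable function on $\RN$, that is, a weight, and let $Y$ assign a number $Y(Q)\in(0,\infty)$ to each cube $Q$. All cubes have sides parallel to the axes. The space $\BMO_{v,Y}$ consists of the locally integrable functions $b$ for which
\[
\|b\|_{\BMO_{v,Y}}:=\sup_Q\frac1{Y(Q)}\int_Q|b-b_Q|\,v
\]
is finite. Here $b_Q=\frac1{|Q|}\int_Qb$, and below we also write $v(E)=\int_Ev$. For $v=1$ and $Y(Q)=|Q|$ one gets the space $\BMO$ of John and Nirenberg \cite{JN}.

For $Y(Q)=v(Q)$ and $v\in A_\infty$, Muckenhoupt and Wheeden \cite{MW} identified $\BMO_{v,Y}$ with $\BMO$. In the same situation Hyt\"onen and P\'erez \cite{HP} bounded the norm of the embedding $\BMO\hookrightarrow\BMO_{v,Y}$ by a dimensional multiple of the Fujii-Wilson constant of $v$. Later, Ombrosi, P\'erez, Rela and Rivera-R\'{\i}os \cite{OPRR} found the size of this norm for every $v$ and every $Y$. Their answer involves the Hardy-Littlewood maximal function $Mf(x)=\sup_{P\ni x}\frac1{|P|}\int_P|f|$, where $P$ runs over cubes.

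\begin{definition}[\cite{OPRR}]
The generalized Fujii-Wilson constant of $v$ with respect to $Y$ is
\[
[v]_{A_{\infty,Y}}:=\sup_Q\frac1{Y(Q)}\int_QM(v\chi_Q).
\]
\end{definition}

Suitable choices of $Y$ give the constants of the classes $A_\infty$, weak $A_\infty$ and $C_p$; see Section \ref{sec:classes}. Our purpose is to give a simpler proof of the main theorem of \cite{OPRR}.

\begin{theorem}[{\cite[Theorem 1.2]{OPRR}}]\label{thm:main}
There are constants $c_n,C_n>0$, depending only on $n$, such that for all $v$ and $Y$ as above
\begin{equation}\label{eq:main}
c_n\,[v]_{A_{\infty,Y}}\le\sup_{\|b\|_{\BMO}=1}\|b\|_{\BMO_{v,Y}}\le C_n\,[v]_{A_{\infty,Y}}.
\end{equation}
The quantities in \eqref{eq:main} are allowed to be infinite.
\end{theorem}

In \cite{OPRR} the upper bound is deduced from a pointwise sparse bound for $|b-b_Q|$, which comes from an iterated stopping time construction. The lower bound is obtained there by testing on a logarithm of $M(v\chi_Q)$. This requires the Coifman-Rochberg theorem \cite{CR}, Kolmogorov's inequality, and the comparison of $\int_QM(v\chi_Q)$ with an $L\log L$ integral (see \cite{St}). The theorem was extended to doubling measures in \cite{MRR}. Lerner, Lorist and Ombrosi \cite{LLO} gave another proof for $Y(Q)=v(Q)$, within a theory for general function spaces. It too rests on the sparse bound, the Coifman-Rochberg theorem and Kolmogorov's inequality, with a sparse bound for $M$ in place of the $L\log L$ estimate.

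We need none of these results. Apart from basic integration theory and calculus, the only theorem we use is Lebesgue's differentiation theorem. The upper bound comes from the following estimate, which controls the set where $|b-b_Q|$ exceeds $t$ by the set where it is close to $t$.

\begin{theorem}\label{thm:level}
Put $a=2^{n+1}+2$. Let $v$ be a weight, let $Q$ be a cube and let $\|b\|_{\BMO}\le1$. For $t>0$ set
\[
E_t:=\big\{x\in Q:\ t-a<|b(x)-b_Q|<t+a\big\}.
\]
Then
\begin{equation}\label{eq:level}
v\big(\{x\in Q:|b(x)-b_Q|>t\}\big)\le2\int_{E_t}M(v\chi_Q).
\end{equation}
\end{theorem}

A point belongs to $E_t$ only for $t$ in an interval of length $2a$, so the upper bound in \eqref{eq:main} follows on integrating in $t$. For the lower bound we replace $M$ by a maximal operator with a Lipschitz kernel, linearize it, and apply the adjoint to $\chi_Q$. This produces a function $b$ whose integral against $v$ is \emph{equal} to the integral over $Q$ of the linearized maximal function, and whose $\BMO$ norm can be estimated directly.

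Both arguments have antecedents. The upper bound is a local relative of Lerner's inequality \cite{Le}, which controls $\int|f|v$ by the integral of a local sharp maximal function of $f$ against $Mv$. The proof of \eqref{eq:level} uses the usual Calder\'on-Zygmund cubes, and it bounds $v(P)$ by the integral of $Mv$ over half of $P$, as sparse arguments do, including that of \cite{OPRR}. Integrating over the levels is modelled on the use of the coarea formula and the boxing inequality for functions of bounded variation, as in \cite{MZ}. We have not found \eqref{eq:level} itself in the literature. Linearization of a maximal operator is a classical device. Our test function is the balayage of a Carleson measure carried by a graph, and it is well known that such balayages lie in $\BMO$; see \cite{Ca} and \cite[Chapter VI]{Ga}. Thus Lemma \ref{lem:test} below is not new, and we include its standard proof in full. The point is that this function removes the need for logarithms and for $L\log L$.

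Section \ref{sec:cor} records some consequences of the two theorems. The proofs are in Section \ref{sec:proofs}, which does not depend on Section \ref{sec:cor}.

\section{Some consequences of the main results}\label{sec:cor}

\subsection{The \texorpdfstring{$A_\infty$, weak $A_\infty$ and $C_p$}{Ainfty, weak Ainfty and Cp} classes}\label{sec:classes}

Consider the functionals
\[
Y(Q)=v(Q),\qquad Y(Q)=v(2Q),\qquad Y(Q)=\int_{\RN}(M\chi_Q)^p\,v,
\]
assumed positive and finite. For these, $[v]_{A_{\infty,Y}}$ is respectively the $A_\infty$ constant of \cite{HP}, the weak $A_\infty$ constant of \cite{AHT} and the $C_p$ constant of \cite{Can}. As observed in \cite{OPRR}, Theorem \ref{thm:main} therefore describes each of these constants, up to dimensional factors, as the norm of an embedding of $\BMO$.

\subsection{The John-Nirenberg inequality}

The unweighted case of Theorem \ref{thm:level} already contains the theorem of \cite{JN}.

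\begin{corollary}
Let $\|b\|_{\BMO}\le1$, let $Q$ be a cube and put $F(t)=|\{x\in Q:|b(x)-b_Q|>t\}|$. Then $F(t)\le\frac32\left(\frac23\right)^{t/(2a)}|Q|$ for all $t\ge0$.
\end{corollary}

Indeed, since $M\chi_Q\le1$, estimate \eqref{eq:level} with $v=1$ gives, for $s\ge0$,
\[
F(s+2a)\le F(s+a)\le2|E_{s+a}|\le2F(s)-2F(s+2a).
\]
Hence $F(s+2a)\le\frac23F(s)$, and the corollary follows because $F$ is nonincreasing and $F(0)\le|Q|$.

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:level}}

Subtracting a constant, assume that $b_Q=0$. Let $\mathcal P$ be the family of maximal dyadic subcubes $P$ of $Q$ with $|b_P|>t$. These cubes are pairwise disjoint, and by Lebesgue's differentiation theorem they cover $\{x\in Q:|b(x)|>t\}$ up to a null set.

Let $P\in\mathcal P$. Since $b_Q=0$ we have $P\ne Q$, and by maximality the dyadic parent $\widehat P$ of $P$ satisfies $|b_{\widehat P}|\le t$. Also $|b_P-b_{\widehat P}|\le\frac{2^n}{|\widehat P|}\int_{\widehat P}|b-b_{\widehat P}|\le2^n$. Thus $t<|b_P|\le t+2^n$, and
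\[
\frac1{|P|}\int_P\big||b|-t\big|\le\frac1{|P|}\int_P|b-b_P|+\big(|b_P|-t\big)\le1+2^n=\frac a2.
\]
By Chebyshev's inequality, $|P\cap E_t|\ge|P|/2$. Since $M(v\chi_Q)\ge v(P)/|P|$ on $P$, it follows that
\[
v(P)\le2\int_{P\cap E_t}M(v\chi_Q).
\]
Summing over $P\in\mathcal P$ gives \eqref{eq:level}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Fix a cube $Q$ and put
\[
X:=\sup_{\|b\|_{\BMO}=1}\int_Q|b-b_Q|\,v.
\]
We will show that
\begin{equation}\label{eq:local}
c_n\int_QM(v\chi_Q)\le X\le C_n\int_QM(v\chi_Q).
\end{equation}
Dividing by $Y(Q)$ and taking the supremum over $Q$ then gives \eqref{eq:main}.

\subsubsection{The upper bound}

Let $\|b\|_{\BMO}=1$. By \eqref{eq:level} and Tonelli's theorem,
\[
\int_Q|b-b_Q|\,v\le2\int_0^\infty\!\!\int_{E_t}M(v\chi_Q)\,dx\,dt\le4a\int_QM(v\chi_Q).
\]
So we may take $C_n=4a$.

\subsubsection{The lower bound}

For $x\in\RN$ we write $|x|=\max_i|x_i|$, so that radial functions are integrated by the rule $\int_{\RN}g(|x|)\,dx=n2^n\int_0^\infty g(s)s^{n-1}\,ds$. For $r>0$ and $s\ge 0$ let
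\[
k_r(s):=\frac r{(r+s)^{n+1}}.
\]
Since $ns^{n-1}k_r(s)$ is the derivative of $\big(s/(r+s)\big)^n$, and $k_r'(s)=-(n+1)r(r+s)^{-n-2}$, we have
\begin{equation}\label{eq:kernel}
\int_{\RN}k_r(|x|)\,dx=2^n,\qquad|k_r'(s)|\le\frac{n+1}{s^{n+1}}\quad(s>0).
\end{equation}
Neither right-hand side depends on $r$. This is why $r$ may vary freely from point to point in the next lemma.

\begin{lemma}\label{lem:test}
Let $r:Q\to(0,\infty)$ be measurable with finitely many values, and let
\[
b(y):=\int_Qk_{r(x)}(|x-y|)\,dx,\qquad y\in\RN.
\]
Then $0\le b_Q\le2^n$ and $\|b\|_{\BMO}\le B_n:=2\cdot4^n(n^2+n+1)$.
\end{lemma}

\begin{proof}
The function $b$ is nonnegative and bounded, and $\int_{\RN}b=2^n|Q|$ by \eqref{eq:kernel}. This gives the first claim.

Let $R$ be a cube with center $z$ and side length $\ell$. Write $b=b_1+b_2$, where $b_1$ is the part of the integral with $|x-z|\le\ell$ and $b_2$ is the part with $|x-z|>\ell$. By \eqref{eq:kernel}, $\int_Rb_1\le2^n(2\ell)^n=4^n|R|$. If $y\in R$ and $|x-z|>\ell$, then $|x-y|$ differs from $|x-z|$ by at most $\ell/2$, and so it is at least $|x-z|/2$. The mean value theorem and \eqref{eq:kernel} now give
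\[
|b_2(y)-b_2(z)|\le\int_{|x-z|>\ell}\frac\ell2\cdot\frac{(n+1)2^{n+1}}{|x-z|^{n+1}}\,dx=4^nn(n+1).
\]
Therefore $\int_R|b-b_R|\le2\int_R|b-b_2(z)|\le B_n|R|$.
\end{proof}

To prove the first inequality in \eqref{eq:local} we may assume that $X<\infty$. By homogeneity,
\begin{equation}\label{eq:X}
\int_Q|b-b_Q|\,v\le X\|b\|_{\BMO}\qquad(b\in\BMO).
\end{equation}
Applying this to a function equal to $1$ on one half of $Q$ and to $-1$ elsewhere, we get $v(Q)\le2X$, as in \cite{OPRR}.

For $N\ge1$ put
\[
S_N(x):=\max_{r\in\{2^{-N},2^{-N+1},\dots,2^N\}}\int_Qk_r(|x-y|)\,v(y)\,dy.
\]
Let $P\ni x$ be a cube of side length $\ell$, and let $r$ be the power of $2$ with $\ell\le r<2\ell$. For $y\in P$ we have $k_r(|x-y|)\ge k_r(r)\ge2^{-2n-1}/|P|$. Hence
\begin{equation}\label{eq:dom}
M(v\chi_Q)\le2^{2n+1}\sup_NS_N.
\end{equation}
Fix $N$, and for $x\in Q$ let $r(x)$ be the smallest $r$ attaining the maximum in $S_N(x)$. This function is measurable, since the finitely many integrals being compared are continuous in $x$. Let $b$ be the corresponding function from Lemma \ref{lem:test}. By Tonelli's theorem, \eqref{eq:X} and the lemma,
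\[
\int_QS_N=\int_Qb\,v\le\int_Q|b-b_Q|\,v+b_Q\,v(Q)\le(B_n+2^{n+1})X.
\]
The sequence $S_N$ is nondecreasing, so monotone convergence and \eqref{eq:dom} give the first inequality in \eqref{eq:local}, with $c_n^{-1}=2^{2n+1}(B_n+2^{n+1})$. \qed

\end{document}
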